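# Torus correlation functions of $T\bar T$-deformed CFTs to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the $n$-point functions of a $T\bar T$-deformed CFT on the torus to all orders in the coupling, for arbitrary primary or descendant fields and arbitrary central charge. The answer is an explicit differential operator, built from the torus Green function, acting on undeformed correlators. We prove that it is single valued, modular invariant and equal to a thermal trace over the exact deformed spectrum. Its first order agrees with conformal perturbation theory. Assuming the state–operator correspondence of the undeformed CFT, we also prove uniqueness: every local deformation with the $T\bar T$ spectrum has these correlators, up to a local redefinition of fields. All statements concern formal power series in the coupling.

## 1 Introduction

The $T\bar T$ deformation [1–3] is an irrelevant deformation whose finite-volume spectrum is known exactly. We normalize the coupling so that, to first order, the CFT path integral is weighted by $\exp(\lambda\int d^2z\,T\bar T)$, and we put $t=2\pi^2\lambda$ and $\kappa=t/2\pi$. On a circle of period $\omega_1$, the energy $E+\bar E$ and momentum $E-\bar E$ are determined by

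$$E(\omega_1+t\bar E)=2\pi\left(L_0-\tfrac c{24}\right),\qquad \bar E(\bar\omega_1+tE)=2\pi\left(\bar L_0-\tfrac c{24}\right).\tag{1}$$

A complex $\omega_1$ describes a rotated circle. The torus partition function is known exactly [4–6], and modular invariance singles it out among deformations in which each level flows independently [7]. Cardy treated torus one-point functions [8].

Much less is known for two or more operators. He and Sun [9] expressed the first-order correction on the torus as an integral, with an integrand fixed by Ward identities. Later work covered second-order partition functions of free theories [10], first order at genus two [11], and holographic stress tensor correlators [12]. On the plane one has a Callan–Symanzik equation [13], the second-order correction [14], leading logarithms to all orders [15], and two-point functions from gravitational, Hamiltonian and string descriptions [16–18]. A BRST definition at $c=24$ was given in [19].

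The closest work is by Barel [20], who reduced the Jackiw–Teitelboim path integral of [16] for the torus two-point function to a finite-dimensional integral and found its large-momentum behavior. There the Faddeev–Popov determinant is left unevaluated, and the regulator breaks modular invariance of the physical torus. We take from [20] the idea that each operator sources a pole of a meromorphic one-form, with residue proportional to its momentum. We also use the geometry of Mandelstam's light-cone diagrams [21], as suggested by the string description [22]. The path integral is only motivation, and our proofs do not use it.

Our results are the closed formula (7) for all torus correlators (Theorem 1) and its uniqueness (Theorem 2). Section 2 gives the formula and its first two orders. Section 3 proves that it is a trace over the spectrum (1). Section 4 proves uniqueness, and section 5 concludes. Conventions, integrals and a Jacobian are collected in the appendices.

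## 2 $T\bar T$-deformation

### 2.1 Local deformations

The undeformed CFT is unitary, with discrete spectrum, a unique vacuum, integer spins and $c=\bar c$. We use two standard properties.

- Amplitudes on surfaces with boundary depend smoothly on the metric and glue by sums over states, which converge together with their derivatives [23].
- Replacing $|dz|^2$ by $e^{2\varphi}|dz|^2$ on a torus multiplies amplitudes by $\exp\big(\frac c{24\pi}\int d^2z\,(\nabla\varphi)^2\big)$, when insertions are kept in fixed local coordinates [24].

The torus has periods $\omega_1,\omega_2$, modulus $\tau=\omega_2/\omega_1$ and area $A$. We write $z_j=x_j\omega_1+y_j\omega_2$. The fields $\Phi_j$ have weights $(h_j,\bar h_j)$, and $h=\sum h_j$. Their unnormalized CFT correlator is $F$. Deformed correlators are also left unnormalized.

Suppose that an operator $\Phi^t=\Phi+O(t)$ is assigned linearly to every CFT field, for each $\omega_1$. Operators are specified by their matrix elements between finite-energy states. Put $\Phi^t(z)=e^{-izE+i\bar z\bar E}\,\Phi^t\,e^{izE-i\bar z\bar E}$, with $E,\bar E$ given by (1). For $0<y_1<\dots<y_n<1$ define

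$$W=\operatorname{Tr}\Big[e^{i\omega_2E-i\bar\omega_2\bar E}\,\Phi^t_n(z_n)\cdots\Phi^t_1(z_1)\Big]=\sum_k t^kW_k .\tag{2}$$

We call the assignment a *local deformation* if these traces converge order by order, with their derivatives, and satisfy the following conditions.

- **(L1)** $W_k$ extends to a real-analytic function of distinct points on the torus. It is symmetric under permutations of the insertions and depends on $\omega_1,\omega_2$ only through their lattice.
- **(L2)** $W_k$ is homogeneous up to logarithms. That is, it is annihilated by a power of $\mathcal D+h+k$ and by a power of $\bar{\mathcal D}+\bar h+k$, where $\mathcal D=\sum_j z_j\partial_j+\sum_a\omega_a\partial_{\omega_a}$.
- **(L3)** If a cluster of fields of total dimension $\Delta$ is scaled to a point by a factor $\epsilon$, then $W_k=O(\epsilon^{-\Delta-2k})$ up to logarithms, locally uniformly in the shape of the cluster. Each derivative costs at most one more power.

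These are the properties one requires of renormalized conformal perturbation theory, in any scheme that preserves Euclidean invariance and the spectrum (1).

### 2.2 Correlation functions to all orders

Let $u$ denote the variables $(z_j-z_n,\omega_1,\omega_2)$ and their conjugates. Let $\xi_j$ and $p_a$ stand for $\partial_j$ and $\partial_{\omega_a}$, with $\sum_j\xi_j=0$. A *symbol* is a power series in $\kappa$ whose coefficients are polynomials in $\xi_j,\bar\xi_j,p_a,\bar p_a$, with coefficients depending on $u$. The map $\operatorname{Op}$ turns these variables into derivatives placed to the left of all functions. For example, $\operatorname{Op}[\xi_1aF]=\partial_1(aF)$. A bar, or "c.c.", conjugates numbers and exchanges barred with unbarred variables.

Let $G(z)\sim\log|z|^2$ be the torus Green function (appendix A), and let $\mu$ be a renormalization scale. Put

$$G_{ij}=G(z_i-z_j)\quad(i\ne j),\qquad G_{jj}=\lim_{z\to0}\big[G(z)-\log\mu^2|z|^2\big].$$

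Introduce the one-form

$$d\rho=f\,dz,\qquad f(z)=1+\sum_j\alpha_j\,\partial G(z-z_j),\qquad \alpha_j=\kappa\bar\xi_j .\tag{3}$$

For now treat the $\alpha_j$ as small complex numbers with zero sum. Then $f$ is elliptic, with residue $\alpha_j$ at $z_j$. Write its regular part there as $r_j(s)=f(z_j+s)-\alpha_j/s$.

**Lemma 1.** On a fixed disc around $z_j$ there is a unique holomorphic coordinate $\zeta_j$, close to $z-z_j$ and vanishing at $z_j$, such that

$$\rho=\rho_j+\zeta_j+\alpha_j\log(-\mu\zeta_j)\tag{4}$$

with a constant $\rho_j$. It depends analytically on the $\alpha$'s.

*Proof.* With $\zeta_j=se^{\phi(s)}$, equation (4) is equivalent to

$$e^{\phi}+\alpha_j\frac{\phi(s)-\phi(0)}s=\frac1s\int_0^sr_j .$$

The map $\phi\mapsto(\phi-\phi(0))/s$ is bounded on bounded holomorphic functions on the disc. The implicit function theorem therefore applies at $\alpha=0$, $\phi=0$. ∎

The function $f$ has one zero $z_j^*$ in this disc, at $\zeta_j=-\alpha_j$. Define

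$$b_j=\zeta_j'(z_j),\qquad m_j=\zeta_j'(z_j^*),\qquad\text{so that}\quad m_j^2=-\alpha_jf'(z_j^*).\tag{5}$$

Both are explicit. Dropping the index $j$,

$$\log b=\log r(0)-\sum_{k\ge1}\frac{(-\alpha)^k}{k\,(k+1)!}\,\partial_s^k\big(r^{-k}\big)\Big|_{s=0},\qquad m^2=\frac{e^{2\nu}}{1-\alpha\partial_\alpha\nu},\qquad \nu=\partial_\alpha(\alpha\log b),\tag{6}$$

where $\partial_\alpha$ is taken at fixed $r$. To see this, evaluate (4) at the critical point $s_*=-\alpha/r(s_*)$ and differentiate in $\alpha$. This gives $\nu=\log r(s_*)$, and Lagrange inversion gives the series. The formula for $m$ follows from $m^2=r(r+s_*r')$ and $\partial_\alpha s_*=-1/(r+s_*r')$.

Let $F^\zeta$ be the CFT correlator with each $\Phi_j$ inserted in the coordinate $\zeta_j$. For primaries,

$$F^\zeta=F\prod_jb_j^{-h_j}\bar b_j^{-\bar h_j}.$$

For descendants it is the usual finite sum given by their transformation law. We now expand in $\alpha,\bar\alpha$ and substitute $\alpha_j=\kappa\bar\xi_j$, $\bar\alpha_j=\kappa\xi_j$.

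**Theorem 1.** There is a local deformation whose correlators, for all $n\ge1$ and all fields, are

$$\boxed{\,W=\operatorname{Op}\Big[e^{\kappa\Gamma}\,\prod_{j=1}^n(m_j\bar m_j)^{1-\frac c{24}}\,(b_j\bar b_j)^{\frac c{24}+\kappa\xi_j\bar\xi_j}\;F^\zeta\Big]\,}\tag{7}$$

where

$$\Gamma=2\pi i\,(P_1\bar P_2-\bar P_1P_2)-\sum_{i,j}G_{ij}\,\xi_i\bar\xi_j,\qquad P_1=p_1+\sum_jx_j\xi_j,\quad P_2=p_2+\sum_jy_j\xi_j .$$

They obey $\mu\partial_\mu W=2\kappa\sum_j\partial_j\bar\partial_jW$.

*Proof, except for the trace representation (2).* At each order, (7) is a finite sum of derivatives of real-analytic functions, and it is symmetric in the insertions. The functions $G$ and $f$ depend only on the lattice. The quantity $P_a$ is the symbol of the vector field

$$D_a=\partial/\partial\omega_a\quad\text{at fixed }x_j,y_j .$$

Shifting a point by a period leaves $D_a$ unchanged. An $SL(2,\mathbb Z)$ change of basis leaves $P_1\bar P_2-\bar P_1P_2$ unchanged. Both operations are linear changes of the variables $u$, and $\operatorname{Op}$ commutes with linear changes. This proves (L1).

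The scale $\mu$ enters only through $G_{jj}$. This gives the stated Callan–Symanzik equation, the torus analogue of that in [13], and shows that $W_k$ is polynomial in $\log\mu$. Rescaling $z_j,\omega_a$ by $s\in\mathbb C^*$, $\kappa$ by $|s|^2$ and $\mu$ by $|s|^{-1}$ multiplies $W$ by $s^{-h}\bar s^{-\bar h}$. This proves (L2).

Finally, a term of order $\kappa^k$ contains $2k$ more derivatives than $F$, counting the level of a descendant as derivatives. Each costs at most one power of $\epsilon$, and an undifferentiated $G$ costs a logarithm. This proves (L3). The trace representation is proved in section 3.

### 2.3 Low orders

Take the fields to be primary. Write $g=\partial G$, $g_{ij}=g(z_i-z_j)$ and $g'_{ij}=\partial g(z_i-z_j)$, with $g'_{jj}=\lim_{z\to0}(\partial g+z^{-2})$. Put $e_j=\sum_{i\ne j}g_{ji}\bar\xi_i$ and $e_j'=\sum_ig'_{ji}\bar\xi_i$. Then (6) and (7) give

$$W=F+\kappa\operatorname{Op}[S_1F]+\kappa^2\operatorname{Op}\big[(S_2+\tfrac12S_1^2)F\big]+O(\kappa^3),$$

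$$S_1=\Gamma+\sum_j\big[(1-h_j)e_j+\text{c.c.}\big],$$

$$S_2=\sum_j\Big[\xi_j\bar\xi_je_j-\tfrac12(1-h_j)e_j^2+\Big(\frac c{24}+\frac{h_j-3}2\Big)\bar\xi_je_j'+\text{c.c.}\Big].$$

With $\mathcal K=2\pi i(D_1\bar D_2-\bar D_1D_2)$, the first order simplifies to

$$\operatorname{Op}[S_1F]=\Big[\mathcal K-\sum_{i,j}G_{ij}\partial_i\bar\partial_j-\sum_{i\ne j}\big(h_ig_{ij}\bar\partial_j+\bar h_i\bar g_{ij}\partial_j\big)\Big]F .\tag{8}$$

As a check, we evaluate the integral of [9], with discs of radius $\epsilon$ removed around the insertions:

$$\frac1\pi\int d^2w\,F\big(T\bar T(w),\Phi_1,\dots,\Phi_n\big)=\operatorname{Op}[S_1F]+\sum_j\Big[\frac{h_j\bar h_j}{\epsilon^2}-\log(\mu^2\epsilon^2)\,\partial_j\bar\partial_j\Big]F+o(1).\tag{9}$$

Both (8) and (9) are derived in appendix B. Since $\lambda=\kappa/\pi$, the two first-order results differ only by local counterterms on each operator.

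For $n=1$ we have $\alpha_1=0$, and (7) becomes $W=e^{\kappa\mathcal K}F$. This solves Cardy's flow equation for one-point functions [8].

## 3 Deformed correlation functions in operator formalism

We now complete the proof of Theorem 1. By rotation covariance we may take $\omega_1$ near the positive real axis. Let $0<x_j<1$ and $0<y_1<\dots<y_n<1$. In sections 3.1 and 3.2 the $\alpha_j$ are again small complex numbers.

### 3.1 The CFT in the metric $|d\rho|^2$

Cut the fundamental parallelogram from each $z_j$ to its right edge, parallel to $\omega_1$. Then $\rho$ is single valued. The logarithm in (4) is taken real for negative $\zeta_j$. By appendix A, the periods of $d\rho$ along the bottom and left edges are

$$R_0=\omega_1-2\pi i\sum_j\alpha_jy_j,\qquad \Omega=\omega_2+2\pi i\sum_j\alpha_jx_j .\tag{10}$$

The horizontal period just above $z_j$ is $R_j=R_{j-1}-2\pi i\alpha_j$, and $R_n=R_0$.

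Give the torus the metric $|d\rho|^2$ outside small *cores* $|\zeta_j|<\epsilon$. Inside a core use $e^{2\chi}|d\zeta_j|^2$, where

$$\chi=\chi_0(|\zeta_j|)\,\log|1+\alpha_j/\zeta_j| .$$

Here $\chi_0$ is a fixed smooth function, zero below $\epsilon/2$ and one near $\epsilon$, and $|\alpha_j|<\epsilon/2$. This metric is smooth, and a core depends only on $\alpha_j$. Insert $\Phi_j$ at its center, in the coordinate $\zeta_j$.

The Weyl factor $\varphi$ is harmonic outside the cores. Inside, $\varphi=\chi+\psi$ with $\psi=\log|\zeta_j'|$ harmonic. Hence

$$\int(\nabla\varphi)^2=-\sum_j\int(\chi+\psi)\nabla^2\chi .$$

The term $\chi\nabla^2\chi$ contributes a factor $N(\alpha_j)$ that depends only on the core. By Green's formula, $\int\psi\nabla^2\chi$ depends only on $\chi$ near the core boundary. We may thus replace $\chi$ by $\log|\zeta_j+\alpha_j|-\log|\zeta_j|$, which gives $2\pi\log|m_j/b_j|$. The amplitude divided by $\prod_jN(\alpha_j)$ is therefore

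$$\mathcal A=\prod_j\Big(\frac{b_j\bar b_j}{m_j\bar m_j}\Big)^{c/24}F^\zeta .\tag{11}$$

### 3.2 Cutting along closed geodesics

Fix a small $\beta>\epsilon$. Cut out the annulus around $z_j$ bounded by the closed horizontal geodesics through the points $\rho=\rho_j\pm i\beta$.

This annulus, with its core and these two marked points, depends only on $R_{j-1}$ and $R_j$. To see this, compare it with the model cylinder $v\sim v+1$ carrying

$$d\rho^\circ=\Big(\tfrac12(R_{j-1}+R_j)+\pi\alpha_j\cot\pi v\Big)dv .$$

The proof of Lemma 1 gives the model its own $\zeta^\circ$ and constant $\rho_0^\circ$. Map the core by $\zeta^\circ=\zeta_j$, and the rest by solving $\rho^\circ-\rho^\circ_0=\rho-\rho_j$. For $\alpha=0$ the solution is $v=(z-z_j)/\omega_1$. For small $\alpha$ it exists by the implicit function theorem. It is single valued because the periods of the two forms agree, and it matches the first map near the core boundary by (4).

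A flat cylinder with period $R$ and displacement $s$ between its marked points has amplitude

$$U_R(s)=\exp\Big[2\pi i\Big(\frac sR\big(L_0-\tfrac c{24}\big)-\frac{\bar s}{\bar R}\big(\bar L_0-\tfrac c{24}\big)\Big)\Big].$$

Write the amplitude of the annulus as $N(\alpha_j)\,U_{R_j}(i\beta)\,V_{\Phi_j}(R_j,R_{j-1})\,U_{R_{j-1}}(i\beta)$. This defines $V_\Phi(R',R)$. Its matrix elements are smooth in $R,R'$, and $V_\Phi(R,R)$ is the CFT field $\Phi(0)$ on a circle of period $R$. The regions between the annuli are flat cylinders, so gluing gives

$$\mathcal A=\operatorname{Tr}\Big[U_{R_0}(s_0)\,V_{\Phi_n}(R_n,R_{n-1})\,U_{R_{n-1}}(s_{n-1})\cdots U_{R_1}(s_1)\,V_{\Phi_1}(R_1,R_0)\Big],\tag{12}$$

with $s_0=\rho_1+\Omega-\rho_n$ and $s_j=\rho_{j+1}-\rho_j$.

Thus $\mathcal A$ is a function of the $\alpha_j$ and of the *period coordinates* $(\rho_j-\rho_n,R_0,\Omega)$. The equality of (11) and (12) is an identity between smooth functions. It therefore holds for their Taylor series in $\alpha,\bar\alpha$, where we may substitute $\alpha_j=\kappa\bar\xi_j$ and $\bar\alpha_j=\kappa\xi_j$.

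### 3.3 The trace over the deformed spectrum

In the next lemma, $\xi$ denotes all the variables dual to $u$.

**Lemma 2.** If $u'(u,\xi)=u+O(\kappa)$ is a symbol-valued change of variables, then

$$\operatorname{Op}[a]=\operatorname{Op}\Big[e^{-\xi\cdot(u'-u)}\det\Big(\frac{\partial u'}{\partial u}\Big)\,a(u',\xi)\Big].$$

*Proof.* At each order both sides are local in $a$, so we may assume compact support. Integration by parts gives $\int e^{-\xi\cdot u}\operatorname{Op}[a]\,du=\int e^{-\xi\cdot u}a(u,\xi)\,du$. The claim is then a change of integration variables at fixed $\xi$. This is valid for formal complex shifts: with $u_\sigma=u+\sigma(u'-u)$, the $\sigma$-derivative of $\det(\partial u_\sigma/\partial u)\,\phi(u_\sigma)$ is a divergence for any $\phi$. ∎

Consider the symbol

$$a=e^{\Theta+it(p_1\bar p_2-\bar p_1p_2)}\,\mathcal A\big|_{\rho_j=z_j,\;R_0=\omega_1,\;\Omega=\omega_2},\qquad \Theta=\frac{it}2\sum_{i<j}(\xi_i\bar\xi_j-\bar\xi_i\xi_j).$$

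We compute $\operatorname{Op}[a]$ in two ways.

First, take $u'$ to be the period coordinates. Appendix A shows that

$$\Theta+it(p_1\bar p_2-\bar p_1p_2)-\xi\cdot(u'-u)=\kappa\Gamma+\kappa\sum_j\xi_j\bar\xi_j\log(b_j\bar b_j),\tag{13}$$

and appendix C shows that

$$\det(\partial u'/\partial u)=\prod_jm_j\bar m_j .\tag{14}$$

Together with (11), Lemma 2 shows that $\operatorname{Op}[a]$ is the right side of (7).

Second, take $u'$ to be the shift $\omega_1\to\omega_1+it\bar p_2$, $\bar\omega_1\to\bar\omega_1-itp_2$. This cancels the factor $e^{it(p_1\bar p_2-\bar p_1p_2)}$, and no derivatives in $\omega_1$ remain. Use $s_0,\dots,s_{n-1}$ as coordinates, with dual variables $\eta_j$ and $\eta_n=\eta_0$. Then $p_2=\eta_0$ and $\xi_j=\eta_{j-1}-\eta_j$, so

$$R_j=\omega_1+it\bar\eta_j,\qquad \bar R_j=\bar\omega_1-it\eta_j,\qquad \Theta=\frac{it}2\sum_{j=1}^n(\eta_{j-1}\bar\eta_j-\bar\eta_{j-1}\eta_j).$$

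Insert eigenstates of $L_0,\bar L_0$ in (12). Each term of the symbol has the form $v(\eta)\,e^{s\cdot\phi(\eta)}$, where the components of $\phi$ are

$$\phi_j=2\pi i\big(L_0-\tfrac c{24}\big)/R_j,\qquad \bar\phi_j=-2\pi i\big(\bar L_0-\tfrac c{24}\big)/\bar R_j .$$

Let $\phi^0$ be the value at $t=0$. The definition of $\operatorname{Op}$ and the Lagrange–Good formula [25] give

$$\operatorname{Op}\big[ve^{s\cdot\phi}\big]=\sum_{\mathbf k}\frac1{\mathbf k!}\,\partial_\eta^{\mathbf k}\Big[(\phi-\phi^0)^{\mathbf k}\,v\,e^{s\cdot\eta}\Big]_{\eta=\phi^0}=\frac{v\,e^{s\cdot\eta}}{\det(1-\partial\phi/\partial\eta)}\bigg|_{\eta=\phi(\eta)} .$$

With $\eta_j=iE$ and $\bar\eta_j=-i\bar E$, the equation $\eta=\phi(\eta)$ is exactly (1). The determinant is a product with one factor $J_a$ for each intermediate state $a$, where

$$J_a=1-\frac{t^2E_a\bar E_a}{R_a\bar R_a},\qquad R_a=\omega_1+t\bar E_a,\qquad \bar R_a=\bar\omega_1+tE_a .$$

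Hence $\operatorname{Op}[a]$ is the trace (2), with

$$\langle a|\Phi^t|b\rangle=\frac{e^{\frac{it}2(E_b\bar E_a-\bar E_bE_a)}}{\sqrt{J_aJ_b}}\,\langle a|V_\Phi(R_a,R_b)|b\rangle .\tag{15}$$

Here $V_\Phi$ is Taylor expanded about $\omega_1$, with barred and unbarred periods independent. These operators do not depend on $\omega_2$ or on the other insertions, and they reduce to $\Phi$ at $t=0$. Termwise differentiation is allowed because the gluing sums converge with their derivatives. This completes the proof of Theorem 1. ∎

## 4 Uniqueness of the deformed correlation functions

For uniqueness we must assume that the list of undeformed local fields is complete. We use the state–operator correspondence in the following form, the analogue of Goddard's uniqueness theorem [26].

**(C)** Let $\Psi$ be an operator, given for each $\omega_1$ and assigned a pair of weights. Suppose that its undeformed traces with arbitrary CFT fields satisfy (L1) and (L2) with $k=0$, and (L3) with $k=0$ for clusters containing $\Psi$. Then $\Psi$ is a CFT field of those weights.

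**Theorem 2.** Assume (C), and let $W'$ be the correlators of any local deformation. There are linear maps $\Lambda_k$ on the CFT fields, raising both weights by $k$, such that

$$W'(\Phi_1,\dots,\Phi_n)=W(\Lambda\Phi_1,\dots,\Lambda\Phi_n),\qquad \Lambda=1+\sum_{k\ge1}t^k\Lambda_k,$$

where $W$ is given by (7).

*Proof.* Redefinitions of this form preserve (L1)–(L3). Conjugation by an operator commuting with $L_0,\bar L_0$ does not change (2). So suppose that the operators of the two deformations agree below order $k\ge1$, and let $\delta\Phi$ be their difference at order $k$. It suffices to remove $\delta\Phi$ by these two operations.

For a string of fields $X$, the difference of the correlators at order $k$ is

$$\delta F(X)=\sum_jF(\Phi_1,\dots,\delta\Phi_j,\dots,\Phi_n).$$

It satisfies (L1)–(L3) at order $k$. Each operator to which we apply (C) below has correlators obtained from $\delta F$ by derivatives and residues, and so inherits these properties.

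*Step 1: $\delta T$ can be made holomorphic.* Since $\bar\partial T=0$, the operator $\Psi=\bar\partial\,\delta T$ has correlators $\bar\partial_w\delta F(T(w),X)$. By (C) it is a CFT field of weights $(k+2,k+1)$. Being a $\bar\partial$-derivative, it has no matrix elements between states of equal $\bar L_0$.

We show that $\Psi$ is the derivative of a CFT field, adapting an argument of [27]. For $\nu\in2\pi i\mathbb Z/\bar\omega_1$, the commutator of $\int d\bar w\,e^{\nu\bar w}\bar T$ with $\Psi(z)$ is proportional to

$$e^{\nu\bar z}\sum_{j\ge-1}\frac{\nu^{j+1}}{(j+1)!}\,(\bar L_j\Psi)(z).$$

Its part of zero frequency in $\bar z$ vanishes, because that of $\Psi$ does. On this part, $\nu$ acts on the fields $\bar L_j\Psi$ as $-\bar\partial$. So the field

$$\Xi=\sum_{j\ge-1}\frac{(-\bar L_{-1})^{j+1}}{(j+1)!}\,\bar L_j\Psi=\bar L_{-1}\big(-k\Psi+\bar L_{-1}\Psi'\big)$$

has no matrix elements between states whose $\bar L_0$ differ by an integer. Here $\Psi'$ collects the terms with $j\geq1$ and has weights $(k+2,k)$. Since $\Xi$ has integer weights, it annihilates the vacuum and is therefore zero.

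By unitarity, $\bar L_{-1}$ is injective on states with $\bar h>0$. Thus $\Psi=\bar\partial\Psi'/k$. Redefining $T$ by $t^k\Psi'/k$ makes $\bar\partial\,\delta T=0$. Now $\delta F(T(w),X)$ is an elliptic function of $w$, with poles of bounded order by (L3).

*Step 2: the charge $Q=\int_0^{\omega_1}\delta T\,dw$ vanishes.* The operator $Q$ commutes with $L_0$ and $\bar L_0$. Write a small contour around $z_j$ as the difference of two horizontal lines. Using $\int_0^{\omega_1}T\,dw=-2\pi E|_{t=0}$, we get

$$\operatorname{Res}_{w=z_j}\delta F(T(w),X)=\partial_j\,\delta F(X)+F(\dots,d\Phi_j,\dots),\qquad d\Phi=\tfrac i{2\pi}[Q,\Phi].\tag{16}$$

By (C), $d\Phi_j$ is a CFT field of weights $(h_j+k+1,\bar h_j+k)$. In particular $dT$ is holomorphic and has $\bar h=k>0$, so it vanishes. Thus $Q$ commutes with $T$, and $d$ commutes with the action of $L_0$ on fields. But $d$ raises $L_0$ by $k+1$, so $d=0$.

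Since $Q$ commutes with all fields and preserves the unique vacuum, it is a number $q(\omega_1)$. Then $\delta F(T)=Z\,q(\omega_1)/\omega_1$, where $Z$ is the CFT partition function. By (L1), $q(\omega_1)/\omega_1=q(\omega_2)/\omega_2$ for every basis of every lattice, so this ratio is constant. By (L2) the constant is zero.

*Step 3: a dilatation identity.* Since $Q=0$, the integral of $\delta F(T(w),X)$ along the bottom edge of the parallelogram is $2\pi i\,\partial_{\omega_2}\delta F(X)$. The same statement in the basis $(\omega_2,-\omega_1)$ shows that its integral along the left edge is $-2\pi i\,\partial_{\omega_1}\delta F(X)$.

Next choose a trigonometric polynomial in $w-z_j$ that equals $w-z_j$ up to terms of higher order than the pole at $z_j$. The argument that gave (16) then gives

$$\operatorname{Res}_{w=z_j}(w-z_j)\,\delta F(T(w),X)=h_j\,\delta F(X)+F(\dots,M\Phi_j,\dots).$$

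Here $M\Phi_j$ is a finite combination of $\delta\Phi_j$, of commutators of modes of $\delta T$ with $\Phi_j$, and of commutators of modes of $T$ with $\delta\Phi_j$. It is independent of the other insertions. By (C) it is a CFT field of weights $(h_j+k,\bar h_j+k)$.

Integrating $w\,\delta F(T(w),X)$ around the parallelogram now gives

$$(\mathcal D+h)\,\delta F=-MF,\qquad MF\equiv\sum_jF(\dots,M\Phi_j,\dots).$$

Scale covariance of the CFT gives $(\mathcal D+h)MF=-k\,MF$. So $\delta F-MF/k$ is annihilated by $\mathcal D+h$. By (L2) it is also annihilated by a power of $\mathcal D+h+k$, and hence it vanishes. The redefinition $\Phi\to\Phi+t^kM\Phi/k$ therefore sets $\delta F=0$ for every $X$.

*Step 4: what remains is a conjugation.* Decompose the fields into blocks between joint eigenspaces of $L_0,\bar L_0$. Extend $\delta$ by the Leibniz rule to linear combinations $B$ of words in these blocks. The vacuum term in the expansion of $\delta F=0$ gives $\langle0|\delta B|0\rangle=0$ for all $B$.

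Define $K(B|0\rangle)=\delta B|0\rangle$. This is well defined. Indeed, if $B|0\rangle=0$, then

$$0=\langle0|\delta(B'B)|0\rangle=\langle0|B'\,\delta B|0\rangle$$

for every $B'$, and the vacuum is cyclic. The operator $K$ preserves the eigenspaces and satisfies $[K,\Phi]=\delta\Phi$. Conjugation by $1+t^kK$ removes $\delta\Phi$, which completes the induction. ∎

## 5 Conclusions and discussions

Formula (7) extends the first-order torus correlators of [9] to all orders, for all fields and any central charge. Given (C), Theorem 2 shows that it does not depend on our method of construction. Any subtraction scheme that satisfies (L1)–(L3) and reproduces the spectrum (1) gives (7), up to mixing with operators of higher dimension. This is a counterpart for correlators of the uniqueness result [7] for the partition function.

We have not studied the convergence of the series, and locality order by order does not imply locality at finite coupling. We also do not claim that the field $T^t$ of (15) is conserved. The redefinition needed to obtain a conserved stress tensor has not been worked out here.

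## Appendix A. Conventions and periods

We use $d^2z=d\operatorname{Re}z\,d\operatorname{Im}z$, $\tau_2=\operatorname{Im}\tau$ and $\theta(v)=\vartheta_1(v|\tau)$. For $z=x\omega_1+y\omega_2$,

$$G=\log|\theta(z/\omega_1)|^2-2\pi\tau_2y^2+\text{const},\qquad \partial G=\frac1{\omega_1}\Big(\frac{\theta'}\theta+2\pi iy\Big),\qquad \partial\bar\partial G=\pi\delta^{(2)}-\frac\pi A .$$

The constant is chosen so that $G$ has zero mean.

On $\{x+y\tau:|x|,|y|<1\}$, cut along $(-1,0]$, let $\ell(v)=\operatorname{Log}v+\log(\theta(v)/v)$, with the principal branch in the first term. Then $\ell(v)-\ell(-v)=i\pi\operatorname{sgn}\operatorname{Im}v$. With $v=z/\omega_1$ and $v_j=z_j/\omega_1$, integrating (3) gives

$$\rho=R_0v+\sum_j\alpha_j\,\ell(v_j-v),\qquad \rho_i=R_0v_i+\sum_{j\ne i}\alpha_j\,\ell(v_j-v_i)+\alpha_i\log\frac{\theta'(0)}{\mu\omega_1b_i},\tag{17}$$

with $R_0$ as in (10). We have $\theta(v-1)=-\theta(v)$, $\theta(v-\tau)=-e^{2\pi iv-i\pi\tau}\theta(v)$ and $\sum\alpha_j=0$. So the two periods are $R_0$ and $\Omega=R_0\tau+2\pi i\sum\alpha_jv_j$, which proves (10).

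Now consider $\sum_i\xi_i(\rho_i-z_i)+\text{c.c.}$ For $i\ne j$, the coefficient of $\kappa\xi_i\bar\xi_j$ is

$$-2\pi i\,y_jv_i+2\pi i\,y_i\bar v_j+\ell(v_j-v_i)+\overline{\ell(v_i-v_j)} .$$

Terms that depend on only one index drop out of the double sum. Up to such terms, this coefficient equals

$$G_{ij}-2\pi i(x_iy_j-y_ix_j)+i\pi\operatorname{sgn}(j-i).$$

For $i=j$ the corresponding coefficient is $G_{jj}-\log(b_j\bar b_j)$. The sign terms add up to $\Theta$. The terms $x_iy_j-y_ix_j$, together with $p_1(R_0-\omega_1)+p_2(\Omega-\omega_2)+\text{c.c.}$, complete $p_1\bar p_2-\bar p_1p_2$ to $P_1\bar P_2-\bar P_1P_2$. This proves (13).

## Appendix B. Useful integrals

We first derive (8). The Lebesgue measure in $u$ is proportional to $A^{n-1}d^4\omega\prod_{j<n}dx_jdy_j$, and $\operatorname{Op}$ is obtained by transposing the ordering with derivatives on the right. Hence

$$\operatorname{Op}\big[2\pi i(P_1\bar P_2-\bar P_1P_2)F\big]=A^{1-n}\mathcal K(A^{n-1}F)=\mathcal KF+\frac\pi A(n-1)(h+\bar h-n)F .$$

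Here we used $A=(\bar\omega_1\omega_2-\omega_1\bar\omega_2)/2i$ and $(\omega_1D_1+\omega_2D_2)F=-hF$.

In the other terms of $S_1$, move the derivatives to the right using $\bar\partial_jg_{ij}=\pi/A$. This gives the two sums in (8), plus $\frac\pi A(n-1)(n-h-\bar h)F$. The two extra terms cancel.

To derive (9), set $\omega_1=1$. The torus Ward identity [9, 28] says that inserting $T(w)$ applies the operator

$$2\pi iD_2+\frac{\pi h}A+\sum_j\big[g(w-z_j)\,\partial_j-h_j\,\partial g(w-z_j)\big].$$

Inserting $T\bar T(w)$ applies the product of this operator and its conjugate, with coefficients on the left. Write $g_i=g(w-z_i)$. As $\epsilon\to0$, Stokes' theorem gives $\int g_i=\int\partial g_i=0$ and

$$\frac1\pi\int g_i\bar g_j=-G_{ij}-\delta_{ij}\log\mu^2\epsilon^2,\qquad \frac1\pi\int\partial g_i\,\bar g_j=(1-\delta_{ij})\,g_{ij},\qquad \frac1\pi\int\partial g_i\,\bar\partial\bar g_j=\frac{\delta_{ij}}{\epsilon^2}-\frac\pi A .$$

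Since $D_1F=-(h+\tau D_2)F$, the $w$-independent term contributes

$$\frac A\pi\Big(2\pi iD_2+\frac{\pi h}A\Big)\Big(-2\pi i\bar D_2+\frac{\pi\bar h}A\Big)F=\Big(\mathcal K+\frac{\pi h\bar h}A\Big)F .$$

The term $\pi h\bar h/A$ cancels against the last integral. Adding the rest gives (9).

## Appendix C. Details on the Jacobian

We prove (14). For $n=1$ it is trivial. For $n\ge2$ we may assume, by continuity, that all $\alpha_j\ne0$.

Passing from $u$ to $(v_j-v_n,\tau,\omega_1)$ has Jacobian $|\omega_1|^{-2n}$. At fixed $v_j$ and $\tau$, the map $\omega_1\mapsto R_0$ is a translation. At fixed $R_0$, the map $(v_j-v_n,\tau)\mapsto(\rho_j-\rho_n,\Omega)$ is holomorphic. By (5), it suffices to show that its Jacobian $\mathcal J$ obeys

$$\mathcal J^2=\prod_j\big(-\alpha_j\rho''(v_j^*)\big).\tag{18}$$

In this appendix primes denote $v$-derivatives, and $v_j^*=z_j^*/\omega_1$. We use the residue pairing familiar from Hurwitz spaces [29].

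Allow an additive constant in $\rho$, parametrized by $\gamma=\int_0^1\rho\,dv$. Vary $(v_1,\dots,v_n,\tau,\gamma)$ at fixed $R_0$ and $\alpha_j$. Then $\delta\rho$ is meromorphic and $1$-periodic, and

$$\delta\rho(v+\tau)=\delta\rho(v)+\delta\Omega-\rho'(v)\,\delta\tau .$$

By (4), $\rho(v_j^*)-\rho_j$ depends only on $\alpha_j$, so $\delta\rho(v_j^*)=\delta\rho_j$. For variations with $\delta\Omega=0$, integrate $(\delta\rho)^2/\rho'$ around the parallelogram. The residue theorem gives

$$\sum_j\frac{\delta\rho_j^2}{\rho''(v_j^*)}=-\sum_j\alpha_j\,\delta v_j^2+\frac{2\,\delta\tau\,\delta\gamma-R_0\,\delta\tau^2}{2\pi i}.$$

Regard the right side as a quadratic form $\mathcal B$ on all variations. In the coordinates $(v_j,\tau,\gamma)$ its determinant is $-(2\pi i)^{-2}\prod_j(-\alpha_j)$.

Now use the coordinates $(\rho_1,\dots,\rho_n,\Omega,v_n)$. The last coordinate vector $\mathbf e$ is the overall translation, with $\delta v_j=1$, $\delta\tau=0$ and $\delta\gamma=-R_0$. It satisfies $\mathcal B(\mathbf e,\cdot)=-\delta\Omega/2\pi i$. The $\rho_j$ block of $\mathcal B$ is diagonal, with entries $1/\rho''(v_j^*)$. So in these coordinates the determinant is $-(2\pi i)^{-2}\prod_j1/\rho''(v_j^*)$.

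The ratio of the two determinants is the squared Jacobian of this change of coordinates. That Jacobian equals $\pm\mathcal J$, because shifting $\gamma$ shifts all $\rho_j$ equally. This proves (18).

## References

[1] A. B. Zamolodchikov, hep-th/0401146.
[2] F. A. Smirnov, A. B. Zamolodchikov, arXiv:1608.05499.
[3] A. Cavaglià, S. Negro, I. M. Szécsényi, R. Tateo, arXiv:1608.05534.
[4] J. Cardy, arXiv:1801.06895.
[5] S. Dubovsky, V. Gorbenko, G. Hernández-Chifflet, arXiv:1805.07386.
[6] S. Datta, Y. Jiang, arXiv:1806.07426.
[7] O. Aharony, S. Datta, A. Giveon, Y. Jiang, D. Kutasov, arXiv:1808.02492.
[8] J. Cardy, arXiv:2201.00478.
[9] S. He, Y. Sun, arXiv:2004.07486.
[10] S. He, Y. Sun, Y.-X. Zhang, arXiv:2011.02902.
[11] S. He, Y.-Z. Li, arXiv:2202.04810.
[12] S. He et al., arXiv:2303.13280.
[13] J. Cardy, arXiv:1907.03394.
[14] S. He, Y. Sun, J. Yin, arXiv:2310.20516.
[15] S. Hirano, V. Raj, arXiv:2507.16256.
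[16] O. Aharony, N. Barel, arXiv:2304.14091.
[17] L. Chen, Z. Du, K. Liu, W. Song, arXiv:2507.08588.
[18] A. Dei, K. Naderi, arXiv:2606.12172.
[19] E. de Sabbata, P. A. Grassi, M. Porrati, arXiv:2601.06247.
[20] N. Barel, arXiv:2407.15090.
[21] S. Mandelstam, Nucl. Phys. B64 (1973) 205.
[22] N. Callebaut, J. Kruthoff, H. Verlinde, arXiv:1910.13578.
[23] G. Segal, *The definition of conformal field theory*, in Topology, Geometry and Quantum Field Theory (Cambridge, 2004).
[24] A. M. Polyakov, Phys. Lett. B103 (1981) 207.
[25] I. J. Good, Proc. Cambridge Philos. Soc. 56 (1960) 367.
[26] P. Goddard, *Meromorphic conformal field theory*, in Infinite Dimensional Lie Algebras and Groups (World Scientific, 1989).
[27] C. Dong, H. Li, G. Mason, P. Montague, *The radical of a vertex operator algebra*, in The Monster and Lie Algebras (de Gruyter, 1998).
[28] T. Eguchi, H. Ooguri, Nucl. Phys. B282 (1987) 308.
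[29] B. Dubrovin, hep-th/9407018.
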